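\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\DD}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\II}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathfrak c}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{assumption}{Assumption}

\title[Classification of diffeomorphism groups]{Smooth and topological classification of diffeomorphism groups of non-compact manifolds with the Whitney topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57N20; 57S05; 58D05; 58B05; 46A13}
\keywords{Diffeomorphism group, Whitney topology, box product, LF-space, open embedding}

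\begin{document}

\begin{abstract}
Let $M$ be a non-compact $\sigma$-compact smooth manifold of positive dimension, possibly with boundary, and let $1\le r\le\infty$. Let $\DD^r(M)$ be the group of $C^r$-diffeomorphisms of $M$ with the Whitney $C^r$-topology, and $\DD^r_c(M)$ its compactly supported subgroup. We prove that the pair $(\DD^r(M),\DD^r_c(M))$ is homeomorphic to $N\times(\square^\w s,\cbox^\w s)$. Here $s$ is the space of rapidly decreasing sequences and $N$ is any open subset of $s$ homotopy equivalent to $\DD^\infty_c(M)$. For $r=\infty$ the homeomorphism can be chosen to be a diffeomorphism. In particular, the Lie group $\DD^\infty_c(M)$ is diffeomorphic to an open subset of $C^\infty_c(\IR)$, and its homotopy type determines its diffeomorphism type. The topological type of the whole group $\DD^r(M)$ is determined by the homotopy type of the identity component and does not depend on $r$.
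\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global structure of diffeomorphism groups with the Whitney topology. Throughout, $M$ is a non-compact $\sigma$-compact smooth $n$-manifold, $n\ge1$, which may have boundary, and $1\le r\le\infty$. We write $\DD^r(M)$ for the group of $C^r$-diffeomorphisms of $M$ with the Whitney $C^r$-topology (for $r=\infty$, the very-strong topology of \cite{Illman}). Its compactly supported subgroup is $\DD^r_c(M)$ and its identity component is $\DD^r_0(M)$. The group $\DD^\infty(M)$ also has a Lie group structure \cite{Michor}, in which $\DD^\infty_c(M)$ is an open subgroup carrying the Whitney topology.

For $\partial M=\emptyset$, Banakh, Mine, Sakai and Yagasaki \cite{BMSY} showed that $(\DD^\infty(M),\DD^\infty_c(M))$ is locally homeomorphic to the pair $(\square^\w l_2,\cbox^\w l_2)$ formed by the box power and the small box power of the Hilbert space. Banakh and Yagasaki \cite[Theorem 1]{BY} then used a criterion from \cite{BMRSY} to embed $\DD^\infty_c(M)$ topologically as an open subspace of $\cbox^\w l_2\approx l_2\times\IR^\infty$. Such subspaces are classified by homotopy type, by a theorem of Mine and Sakai \cite{MS}. These results do not determine the smooth type of $\DD^\infty_c(M)$. Nor do they determine the global type of the whole group, whose model $\square^\w l_2$ is neither normal nor locally connected. For $M=\IR$ the topological type of the whole group was found, for all $r$, in \cite{BY2}.

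We answer both questions. Let $s$ be the Fr\'echet space of rapidly decreasing real sequences. It is homeomorphic to $l_2$, and $\cbox^\w s$ is linearly isomorphic to $C_c^\infty(\IR)$ (Valdivia and Vogt, see \cite{Vogt}). We regard $\square^\w s$ as a smooth manifold whose components are the cosets of $\cbox^\w s$.

\begin{theorem}\label{thm_main}
There is an open subset $N$ of $s$ homotopy equivalent to $\DD^\infty_c(M)$. For every such $N$ and every $1\le r\le\infty$ there is a homeomorphism of pairs
$$\big(\DD^r(M),\DD^r_c(M)\big)\longrightarrow\big(N\times\square^\w s,\ N\times\cbox^\w s\big).$$
For $r=\infty$ it can be chosen to be also a $C^\infty$-diffeomorphism.
\end{theorem}

Since $N\times\square^\w s$ is open in $s\times\square^\w s=\square^\w s$, the theorem of \cite{BY} extends as follows.

\begin{corollary}\label{cor_open}
{\rm (1)} The group $\DD^r(M)$ is homeomorphic to an open subspace $U$ of $\square^\w l_2$, with $\DD^r_c(M)$ corresponding to $U\cap\cbox^\w l_2$.

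{\rm (2)} The Lie group $\DD^\infty_c(M)$ is diffeomorphic to an open subset of $C^\infty_c(\IR)$.
\end{corollary}

Theorem~\ref{thm_main} also gives complete invariants.

\begin{corollary}\label{cor_class}
Let $M'$ be a second manifold as above, of any positive dimension, and let $1\le r'\le\infty$.
\begin{enumerate}
\item The following are equivalent:
\begin{itemize}
\item[(a)] $\DD^\infty_c(M)$ and $\DD^\infty_c(M')$ are homotopy equivalent;
\item[(b)] $\DD^\infty_c(M)$ and $\DD^\infty_c(M')$ are diffeomorphic;
\item[(c)] the pairs $(\DD^r(M),\DD^r_c(M))$ and $(\DD^{r'}(M'),\DD^{r'}_c(M'))$ are homeomorphic.
\end{itemize}
\item The following are equivalent:
\begin{itemize}
\item[(a)] $\DD^\infty_0(M)$ and $\DD^\infty_0(M')$ are homotopy equivalent;
\item[(b)] $\DD^\infty(M)$ and $\DD^\infty(M')$ are diffeomorphic;
\item[(c)] $\DD^r(M)$ and $\DD^{r'}(M')$ are homeomorphic.
\end{itemize}
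\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor_ex}
The following are equivalent: $\DD^\infty_0(M)$ is contractible; $\DD^\infty_0(M)$ is diffeomorphic to $C^\infty_c(\IR)$; $\DD^r(M)$ is homeomorphic to $\square^\w l_2$. They hold if $M$ is connected and without boundary and either $n\le2$, or $n=3$ and $M$ is orientable and irreducible.
\end{corollary}

The proof does not use the results of \cite{BMRSY} or \cite{MS}. A tubular neighborhood of $M$ in a Euclidean space gives an open embedding of the group into a box product, and the image is ``uniform at infinity''. Uniform open sets are then compared by a back-and-forth argument. The ideas come from Mazur's stable equivalence theorem \cite{Mazur}, the smooth theory of Hilbert manifolds \cite{BK, EE}, and Sakai's characterization of $\IR^\infty$-manifolds \cite{Sakai}. In $s$ there is no general inverse function theorem, and vector fields need not have flows. We therefore extend isotopies by turning time into an additional coordinate, and all inverse maps are explicit.

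The method needs $r\ge1$. It says nothing about the conjecture on homeomorphism groups stated in \cite{BMSY}.

\section{Open subspaces of box products}

Let $E$ be a Fr\'echet space. The box power $\square^\w E$ is a topological group. Its subgroup $\cbox^\w E$ of finitely supported sequences is the locally convex direct sum. We identify $E^j$ with $E^j\times\{0\}\subset\cbox^\w E$, and put $U_c=U\cap\cbox^\w E$ for $U\subset\square^\w E$.

A {\em box} is a product $B=\prod_{i\in\w}B_i$ of open neighborhoods of $0$. The symbols $B_{[j,k)}$, $B_{\ge j}$, $z_{<j}$ and $z_{\ge j}$ denote the parts of a product or a sequence with the indicated indices. We put
$$B^*=B+\cbox^\w E=\{z: z_i\in B_i\text{ for all but finitely many }i\}.$$
We abbreviate $P=\square^\w s$, so that $P_c=\cbox^\w s$.

Smoothness is meant in the sense of Bastiani: all iterated directional derivatives exist and are jointly continuous. We make $\square^\w E$ a manifold by declaring the cosets of $\cbox^\w E$ to be open. A map between open subsets of box products is {\em admissible} if it is continuous for the box topologies and smooth for these manifold structures. An {\em isomorphism}, written $\cong$, is an admissible map with admissible inverse. The following facts are standard.

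\begin{itemize}
\item[(B1)] A product of smooth maps between open subsets of Fr\'echet spaces is admissible \cite[Proposition 7.1]{Gl}. So is a continuous linear map that preserves the small box products.

\item[(B2)] Let $s(E)$ be the space of rapidly decreasing sequences in $E$, and let $I=[0,1]$. There are linear isomorphisms $s\cong s\times s\cong s\times\IR\cong s(s)\cong C^\infty(I^n)$, cf.\ \cite{Vogt}. All infinite-dimensional separable Fr\'echet spaces are homeomorphic (Anderson--Kadec, see \cite{BP}).

\item[(B3)] The topology of $s$ is defined by continuous non-negative quadratic forms, and open subsets of $s$ admit smooth partitions of unity \cite[Theorem 16.10]{KM}. By the usual convex approximation, a continuous map between open subsets of $s$ is homotopic to a smooth one, and homotopic smooth maps are smoothly homotopic.

\item[(B4)] A paracompact space covered by open sets with empty or contractible finite intersections is homotopy equivalent to the nerve of the cover \cite[Corollary 4G.3]{Hat}. So a finite union of convex open subsets of $s^k$ has the homotopy type of a finite complex. An open subset of $P_c$ is regular and Lindel\"of, so it has the homotopy type of a countable complex.
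\end{itemize}

\begin{definition}
An open set $U\subset\square^\w E$ is {\em uniform} if there is a box $B$ such that every $u\in U\cap B^*$ lies in a set
$$W\times B_{\ge j}\subset U,\qquad W\text{ open in }E^j.$$
Such a box is a {\em gauge} for $U$. We call $U$ {\em stable} if it has a gauge with $B_i=E$ for all odd $i$.
\end{definition}

The number $j$ can always be increased, by absorbing factors of $B$ into $W$. Hence a box contained in a gauge is a gauge. If $U$ is uniform, then $U\times\square^\w E$ is stable when the two factors are placed on the even and the odd coordinates. Both notions are preserved by coordinatewise homeomorphisms fixing $0$.

The next theorem is proved in Section 3.

\begin{theorem}\label{thm_box}
Let $U,V\subset P$ be stable open sets such that $U_c$ and $V_c$ are homotopy equivalent. Then there are a box $B$ and an isomorphism $\Psi:U\cap B^*\to V\cap B^*$ with $\Psi(u)-u\in P_c$ for all $u$.
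\end{theorem}

We prepare for its proof by exhausting uniform sets.

\begin{lemma}\label{lem_tower}
Let $B'$ be a gauge with convex symmetric factors for an open set $U\subset P$, and let $B=\frac12B'$. There are sets $X_k\subset s^k$, $k\ge1$, each a finite union of convex open sets, with the following properties.
\begin{enumerate}
\item $\overline{X_k}\times B_k\subset X_{k+1}$ and $X_k\times B_{\ge k}\subset U$.
\item Every $u\in U\cap B^*$ lies in $X_k\times B_{\ge k}$ for all large $k$.
\item Let $Z$ have the homotopy type of a finite complex. Every map $Z\to U_c$ is homotopic to a map into some $X_k$. Two maps $Z\to X_k$ that are homotopic in $U_c$ are homotopic in some $X_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\ge1$, consider the union of all open sets $W\subset s^j$ with $W\times B'_{\ge j}\subset U$. It is a countable union of translates of convex open neighborhoods of $0$. List these translates, for all $j$ together, as $x_\alpha+W_\alpha\subset s^{j_\alpha}$, $\alpha\in\w$. With $\lambda_k=1-2^{-k}$ put
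$$X_k=\bigcup_{\alpha\le k,\ j_\alpha\le k}\Big(x_\alpha+\lambda_k\big(W_\alpha\times B'_{[j_\alpha,k)}\big)\Big).$$
Then (1) holds because $\frac12\le\lambda_k<\lambda_{k+1}<1$.

Let $u\in U\cap B^*$. Choose $j$ and $W$ with $u\in W\times B'_{\ge j}\subset U$ and $u_{\ge j}\in B_{\ge j}$. For some $\alpha$ with $j_\alpha=j$ we have $u_{<j}\in x_\alpha+W_\alpha$, and hence $u_{<j}\in x_\alpha+\lambda_kW_\alpha$ for all large $k$. This proves (2).

A compact subset of $U_c$ lies in some $s^m$. By (1) and (2) it also lies in one of the increasing open sets $X_k\times B_{\ge k}$. Hence it lies in some $X_l$, and (3) follows.
\end{proof}

\section{Open embeddings and Extension Theorem}

In this section $F$ is a Fr\'echet space isomorphic to $s$. An {\em embedding} is a diffeomorphism of an open set onto an open set. For open sets $O,Y\subset F$, an {\em isotopy in $Y$} is an embedding
$$O\times\IR\to Y\times\IR,\qquad (x,t)\mapsto(h_t(x),t),$$
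such that $h_t$ does not depend on $t$ for $t\le0$ and for $t\ge1$. When an isotopy is given by a formula in $t\in I$, we tacitly replace $t$ by a smooth function $\IR\to I$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Isotopies can be reversed and concatenated.

An embedding $h:O\to F$ is {\em standard} if it is isotopic in $F$ to the inclusion. Restrictions of standard embeddings are standard, and so are their products with identity maps. The inverse of a standard embedding $h$ is standard: compose the isotopy with $h^{-1}$.

\begin{assumption}
The sets $O\subset X$ and $Y$ are open in $F$, the map $h:O\to Y$ is a standard embedding, and $f:X\to Y$ is a continuous map with $f|_O$ homotopic to $h$ in $Y$.
\end{assumption}

\begin{theorem}[Extension Theorem]\label{thm_ext}
Put $S=F\times(-1,1)\times\IR$ and $D=F\times[-\frac12,\frac12]^2$. Suppose that $A\subset O$ and that $A$ and $h(A)$ are closed in $F$. Then there is a standard embedding $g:X\times S\to Y\times F\times\IR^2$ such that
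\begin{itemize}
\item[(i)] $g=h\times\id$ on $A\times D$;
\item[(ii)] the $Y$-component of $g$ is homotopic to $f\circ\mathrm{pr}_X$;
\item[(iii)] $g(Z\times D)$ is closed in $F\times F\times\IR^2$ for every closed subset $Z$ of $X$.
\end{itemize}
\end{theorem}

We first convert the homotopy into an isotopy.

\begin{lemma}\label{lem_iso}
There is a standard embedding $T:X\times F\to Y\times F$ whose $Y$-component is homotopic to $f\circ\mathrm{pr}_X$ and whose restriction to $O\times F$ is isotopic to $h\times\id$ in $Y\times F$.
\end{lemma}

\begin{proof}
By (B3) we may assume that $f$ is smooth and that $f_t:O\to Y$ is a smooth homotopy from $h$ to $f|_O$.

A {\em form over $X$} is a locally finite sum $q_x(v)=\sum_\alpha\phi_\alpha(x)q_\alpha(v)$, where the $\phi_\alpha\ge0$ are smooth functions on $X$ and the $q_\alpha\geq0$ are continuous quadratic forms on $F$. Put
$$c^q_x(v)=v\big/\sqrt{1+q_x(v)}.$$
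Then $(x,v)\mapsto(x,c_x^q(v))$ is a diffeomorphism of $X\times F$ onto the open set $\{(x,w):q_x(w)<1\}$. Its inverse is given by $v=w/\sqrt{1-q_x(w)}$. The same holds with an additional parameter $t$.

There is a form $q$ over $O$ such that $f_t(x)+w\in Y$ whenever $t\in I$ and $q_x(w)<1$. Indeed, since $I$ is compact, each point has a neighborhood on which a single quadratic form $q_\alpha$ has this property. Combine these by a smooth partition of unity: if $q_x(w)<1$, then $q_\alpha(w)<1$ for some $\alpha$ with $\phi_\alpha(x)>0$. In the same way choose a form $p$ over $X$ such that $f(x)+w\in Y$ whenever $p_x(w)<1$. Replacing $q$ by $q+p$, we may assume $q\ge p$ over $O$.

Define
$$T(x,v)=\big(f(x)+c^p_x(v),\,-x\big).$$
This is an embedding into $Y\times F$, and $f(x)+tc^p_x(v)$ is the required homotopy. The isotopy $(tf(x)+c^{tp}_x(v),-x)$ in $F\times F$ joins $T$ to $(v,-x)$, and a rotation joins the latter to the inclusion. So $T$ is standard.

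Let $h_t:O\to F$ be an isotopy from $h$ to the inclusion, and write $w=c^q_x(v)$. The following six families, taken in order, lead from $h\times\id$ to $T|_{O\times F}$:
$$
\begin{array}{ll}
(1)\ \ \big(h(x),\ c^{tq}_x(v)\big), & (4)\ \ \big(h(x)+w,\ -h_t(x)\big),\\[1mm]
(2)\ \ \big(h(x)+tw,\ w\big), & (5)\ \ \big(f_t(x)+w,\ -x\big),\\[1mm]
(3)\ \ \big(h(x)+w,\ w-t(h(x)+w)\big),\qquad & (6)\ \ \big(f(x)+c_x^{(1-t)q+tp}(v),\ -x\big).
\end{array}
$$
By the choice of $p$ and $q$, all first components lie in $Y$. Each family, together with the coordinate $t$, is a composition of maps of the following kinds: a compression $c$ as above, a shear that adds to one variable a smooth function of the others, a signed interchange of variables, and $h\times\id$ or $h_t\times\id$. Each of these is an embedding. So the six families are isotopies in $Y\times F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_ext}]
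(1) Take $T$ from Lemma~\ref{lem_iso}. After a shift of the parameter we have an isotopy $k_t:O\times F\to Y\times F$ with $k_t=h\times\id$ for $t\le1$ and $k_t=T$ for $t\ge2$. For $t>2$ extend $k_t$ to $X\times F$ by $T$. Then $K(x,v,t)=(k_t(x,v),t)$ is defined on the open set
$$(O\times F\times\IR)\ \cup\ (X\times F\times(2,\infty)).$$
It is a local diffeomorphism and is injective on each level, so it is an embedding.

Choose a smooth function $\phi:X\to[0,3]$ equal to $0$ on $A$ and to $3$ on $X\setminus O$. Define an embedding
$$g_1:X\times F\times(-1,1)\to Y\times F\times\IR,\qquad g_1(x,v,t)=K(x,v,t+\phi(x)).$$
It equals $h\times\id$ for $x\in A$. Deforming $\phi$ linearly to the constant $3$ gives an isotopy in $Y\times F\times\IR$ from $g_1$ to $(T(x,v),t+3)$. Hence $g_1$ is standard, and its $Y$-component is homotopic to $f\circ\mathrm{pr}_X$.

(2) Let $\Omega$ be the image of $g_1$. It contains the set $A'=h(A)\times F\times[-\frac12,\frac12]$, which is closed in $F\times F\times\IR$. Take a continuous function $\psi:F\times F\times\IR\to I$ that equals $1$ on $A'$ and whose zero set is the complement of $\Omega$. Put $\rho_0=1/\psi-1$ on $\Omega$. Let $(\chi_m)_{m\in\w}$ be a smooth partition of unity on $\Omega$ subordinate to the sets $\{|\rho_0-m|<1\}$. Then $\rho=\sum_m m\chi_m$ is smooth on $\Omega$, vanishes on $A'$, and satisfies $\rho\ge1/\psi-2$. Define
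$$g(x,v,t,u)=\big(g_1(x,v,t),\ u+\rho(g_1(x,v,t))\big).$$
This is an embedding of $X\times S$ onto $\Omega\times\IR$, isotopic to $g_1\times\id$ in $\Omega\times\IR$. So it is standard and satisfies (i) and (ii).

If $Z$ is closed in $X$, then $g(Z\times D)$ is closed in $\Omega\times\IR$. Its points $(y,u')$ satisfy $\psi(y)(u'+\frac52)\ge1$. This inequality persists on the closure in $F\times F\times\IR^2$, so that closure lies in $\Omega\times\IR$. This proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_box}]
Choose a common gauge for $U$ and $V$ whose factors are convex and symmetric and equal $s$ for odd indices. Lemma~\ref{lem_tower} gives a box $B$, sets $X_k$ for $U$, and sets $Y_k$ for $V$. Let $f:U_c\to V_c$ be a homotopy equivalence.

For even $i$ put $D_i=\frac12\overline{B_i}$. For odd $i$ fix a linear isomorphism $s\cong s^i\times\IR^2$, and let $D_i\subset S_i\subset s$ correspond to the sets $D\subset S$ of Theorem~\ref{thm_ext} for $F=s^i$. In both cases $D_i$ is a closed neighborhood of $0$ contained in $B_i$.

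(1) A {\em piece of level $k$} is a triple $(h,O,A)$ such that
\begin{itemize}
\item[(a)] $O\subset X_k$ is open and has the homotopy type of a finite (possibly empty) complex;
\item[(b)] $h:O\to Y_k$ is a standard embedding, homotopic to $f|_O$ in $V_c$;
\item[(c)] $A\subset O$, and $A$ and $h(A)$ are closed in $s^k$.
\end{itemize}
This notion is symmetric: $(h^{-1},h(O),h(A))$ is a piece for $V$, $U$ and a homotopy inverse of $f$.

(2) We claim that for each piece $(h,O,A)$ of level $k$ there is a piece $(g,O_1,A_1)$ of some level $m>k$ with
$$A_1=\overline{X_k}\times D_{[k,m)}\qquad\text{and}\qquad g=h\times\id\ \text{ on }A\times D_{[k,m)}.$$
By Lemma~\ref{lem_tower}(3), the map $f|_{X_{k+1}}$ is homotopic in $V_c$ to a map $f':X_{k+1}\to Y_l$ for some $l$. By (a), (b) and the same lemma, we may increase $l$ so that $f'|_O$ is homotopic to $h$ in $Y_l$. We take $l>k$ odd.

Apply Theorem~\ref{thm_ext} in $F=s^l$ to
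$$X=X_{k+1}\times B_{[k+1,l)},\qquad Y=Y_l,\qquad f'\circ\mathrm{pr}:X\to Y,$$
the embedding $h\times\id$ on $O\times B_{[k,l)}$, and the closed set $A\times D_{[k,l)}$. The Assumption holds by Lemma~\ref{lem_tower}(1) and the convexity of the $B_i$. We obtain a standard embedding $g$ of $O_1=X\times S_l$ into $Y_l\times s$.

Put $m=l+1$. Since $B_l=s$, we have $O_1\subset X_m$ and $Y_l\times s\subset Y_m$. The set $O_1$ deformation retracts onto $X_{k+1}$. This gives (a), and together with Theorem~\ref{thm_ext}(ii) it gives (b). The set $A_1$ is closed in $s^m$ and contained in $O_1$, and $g(A_1)$ is closed by Theorem~\ref{thm_ext}(iii). The claim now follows from Theorem~\ref{thm_ext}(i).

(3) Start with the empty piece, and apply the claim alternately to the current piece and to its inverse. We get pieces $(h_j,O_j,A_j)$ of levels $k_0<k_1<\cdots$. The sets
$$\widehat A_j=A_j\times D_{\ge k_j}\subset U,\qquad \widehat A'_j=h_j(A_j)\times D_{\ge k_j}\subset V$$
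increase with $j$, and the bijections $h_j\times\id:\widehat A_j\to\widehat A_j'$ extend one another. Their union is a bijection $\Psi:\bigcup_j\widehat A_j\to\bigcup_j\widehat A'_j$ with $\Psi(u)-u\in P_c$. Moreover,
$$\widehat A_{j+1}\supset X_{k_j}\times D_{\ge k_j}\ \ (j\text{ even}),\qquad \widehat A'_{j+1}\supset Y_{k_j}\times D_{\ge k_j}\ \ (j\text{ odd}).$$

Let $B^\circ$ be the box $\prod_i\operatorname{int}D_i$. By Lemma~\ref{lem_tower}(2), every point of $U\cap(B^\circ)^*$ is an interior point of some $\widehat A_j$ in the box topology. Likewise, every point of $V\cap(B^\circ)^*$ is an interior point of some $\widehat A'_j$. Since $\Psi$ preserves cosets of $P_c$, it restricts to a bijection $U\cap(B^\circ)^*\to V\cap(B^\circ)^*$. This bijection is locally of the form $h_j\times\id$, and its inverse is locally of the form $h_j^{-1}\times\id$. So it is an isomorphism, and $B^\circ$ is the required box.
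\end{proof}

\section{Diffeomorphism groups of non-compact manifolds}

Spaces of $C^r$-maps and $C^r$-sections on $M$ carry the Whitney $C^r$-topology, and a subscript $c$ indicates compact support. For $r=\infty$ these spaces also carry the manifold structures of \cite{Michor}. The words {\em admissible} and {\em isomorphism} then refer to both structures, as in Section 2. For $r<\infty$ they mean only {\em continuous} and {\em homeomorphism}.

We use the following standard facts. When the target has boundary, only maps taking boundary to boundary are considered.
\begin{itemize}
\item[(W1)] Diffeomorphisms form an open set among the $C^r$-maps $(M,\partial M)\to(M,\partial M)$ \cite[Chapter 2, \S1]{Hirsch}.
\item[(W2)] Inversion in $\DD^r(M)$, composition $(u,f)\mapsto u\circ f$ with $f\in\DD^r(M)$, and composition $u\mapsto\theta\circ u$ with a fixed smooth map $\theta$ are admissible. See \cite[\S\S7--11]{Michor}, which allows manifolds with corners, and also \cite{HS}. For finite $r$, continuity follows from the compact case applied to a locally finite family of compact sets.
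\end{itemize}

Fix a closed neat smooth embedding $\iota$ of $M$ into the half-space $\IR^{d-1}\times[0,\infty)$. Thus $\iota$ is transverse to the bounding hyperplane, and the preimage of this hyperplane is $\partial M$. Let $\pi:\nu\to M$ be the normal bundle, and let $\tau:\nu\to\T$ be a tubular neighborhood \cite[Chapter 4, \S6]{Hirsch}. It is a diffeomorphism onto a relatively open subset $\T$ of the half-space and equals $\iota$ on the zero section. Let $\Gamma$ be the space of $C^r$-sections of $\nu$, and put
$$\A=\{a\in C^r(M,\IR^d): a_d|_{\partial M}=0\},\qquad E=s(C^r(I^n)).$$
We have $s(E)\cong E$ linearly. For $r=\infty$ we identify $E$ with $s$ by (B2). Consider the product group
$$G=\DD^r(M)\times\Gamma\times\square^\w E\times\square^\w E$$
and its normal subgroup $G_c=\DD^r_c(M)\times\Gamma_c\times\cbox^\w E\times\cbox^\w E$.

Theorem~\ref{thm_main} will be deduced from Theorem~\ref{thm_box} and the next proposition.

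\begin{proposition}\label{prop_G}
\mbox{}
\begin{enumerate}
\item $(G,G_c)\cong(\DD^r(M),\DD^r_c(M))$.
\item There is an isomorphism $\Phi$ of $G$ onto a stable open set $U\subset P$ such that $\Phi(e)=0$ and
$$g^{-1}g'\in G_c\iff\Phi(g)-\Phi(g')\in P_c.$$
It maps the last factor of $G$ coordinatewise onto the set of sequences supported on the odd indices.
\item $\DD^r_c(M)$ has the homotopy type of a countable complex, and this homotopy type does not depend on $r$.
\end{enumerate}
\end{proposition}

The proof requires three lemmas. For $a\in\A$ with $(\iota+a)(M)\subset\T$ put $\Pi(a)=\pi\circ\tau^{-1}\circ(\iota+a)$. Let $\U$ be the set of those $a$ for which $\Pi(a)$ is defined and belongs to $\DD^r(M)$.

\begin{lemma}\label{lem_tub}
{\rm (1)} The set $\U$ is open in $\A$, and
$$J:\DD^r(M)\times\Gamma\to\U,\qquad J(f,\xi)=\tau\circ\xi\circ f-\iota,$$
is an isomorphism with $J(\id,0)=0$. The difference $J(f,\xi)-J(f',\xi')$ has compact support if and only if $f^{-1}f'$ and $\xi-\xi'$ do.

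{\rm (2)} Let $\mathcal W$ be a neighborhood of $0$ in $\A$ with $\mathcal W+\mathcal W\subset\U$. Suppose that $c\in\A$ vanishes outside a set $K$, that $a\in\U\cap(c+\mathcal W)$, and that $b\in\mathcal W$ vanishes on $K$. Then $a+b\in\U$.
\end{lemma}

\begin{proof}
(1) The map $J$ is a bijection with inverse
$$a\longmapsto\big(\Pi(a),\ \tau^{-1}\circ(\iota+a)\circ\Pi(a)^{-1}\big).$$
For $a\in\U$, the last component of $\iota+a$ is positive off $\partial M$ and has non-zero differential along $\partial M$. This condition is $C^1$-open in $\A$. Hence for $a'$ near $a$ the map $\iota+a'$ takes values in the half-space, and therefore in $\T$. Then $\Pi(a')$ is a diffeomorphism by (W1). So $\U$ is open. Both $J$ and $J^{-1}$ are admissible by (W2). The assertion on supports is immediate from their formulas.

(2) Put $b'=a-c\in\mathcal W$. The maps $f=\Pi(a)$, $g_0=\Pi(b')$ and $g_1=\Pi(b'+b)$ are diffeomorphisms. The diffeomorphism $g=g_0^{-1}g_1$ fixes $K$ pointwise, so it preserves $M\setminus K$.

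On $K$ we have $a+b=a$. Off $K$ we have $a+b=b'+b$ and $f=g_0$. Thus $\Pi(a+b)$ is defined. It equals $f=fg$ on $K$ and $g_1=g_0g=fg$ off $K$. So it is the diffeomorphism $fg$.
\end{proof}

The next lemma is an instance of Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{lem_lin}
Let $Z$ be $\A$ or $\Gamma$. There is a linear isomorphism $\Lambda_Z:Z\times\square^\w E\to\square^\w E$ that maps $Z_c\times\cbox^\w E$ onto $\cbox^\w E$ and has the following property. For every compact $K\subset M$ there is $j$ such that the $Z$-component of $\Lambda_Z^{-1}(z)$ vanishes on $K$ whenever $z_{<j}=0$.
\end{lemma}

\begin{proof}
Choose a locally finite family of smoothly embedded cubes $\kappa_i:I^n\to M$, $i\in\w$, whose interiors in $M$ cover $M$. We require each cube either to miss $\partial M$ or to meet it exactly in the face $x_n=0$. Choose smooth functions $\psi_i$ supported in these interiors with $\sum_i\psi_i^2=1$.

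Trivialize $\nu$ over each cube. The restriction of an element of $Z$ to a cube is then an element of $Q=C^r(I^n,\IR^m)$, where $m$ is the rank of $\nu$ if $Z=\Gamma$, and $m=d$ if $Z=\A$. The space $Q$ is a complemented subspace of $E$. Let $R_i:E\to Q$ be the projection. If $Z=\A$ and the $i$-th cube meets $\partial M$, follow this projection by the operator that replaces the last component $y_d(x)$ by $y_d(x)-y_d(x_1,\dots,x_{n-1},0)$. Define
$$\alpha:Z\to\square^\w E,\quad \alpha(a)=\big((\psi_ia)\circ\kappa_i\big)_i,\qquad
\beta:\square^\w E\to Z,\quad \beta(z)=\sum_i\psi_i\cdot(R_iz_i)\circ\kappa_i^{-1}.$$
These maps are continuous and linear, they match compact supports with finite supports, and $\beta\alpha=\id$. The projections $p=\alpha\beta$ and $p'=1-p$ are given by matrices of continuous operators on $E$ with finitely many non-zero entries in each row and each column.

Identify $\square^\w E$ with $\square^\w s(E)$. Its elements are then sequences $(y^0,y^1,\dots)$ in $\square^\w E$ that decrease rapidly in each coordinate. Put
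$$\Lambda_Z(a,y)=(\alpha a+p'y^0,\ py^0+p'y^1,\ py^1+p'y^2,\ \dots).$$
The inverse is
$$\Lambda_Z^{-1}(z)=\big(\beta z^0,\ (p'z^l+pz^{l+1})_{l\in\w}\big).$$
By the finiteness of the rows and columns, both maps are continuous and preserve finite supports. The last assertion holds because $K$ meets only finitely many cubes.
\end{proof}

The third lemma splits off a box product from the group, using the parametrization of curves by arc length.

\begin{lemma}\label{lem_stab}
$(\DD^r(M)\times\square^\w E,\ \DD^r_c(M)\times\cbox^\w E)\cong(\DD^r(M),\DD^r_c(M))$.
\end{lemma}

\begin{proof}
(1) Let $\II$ be the space of increasing $C^r$-diffeomorphisms of $I$. The map $\phi\mapsto\log\phi'-\int_0^1\log\phi'$ identifies $\II$ with a closed hyperplane of $C^{r-1}(I)$. Its inverse sends $a$ to the function $t\mapsto\int_0^te^a/\int_0^1e^a$. By (B2) there is an isomorphism
$$\Theta:\II\times E\to\II,\qquad \Theta(\id,0)=\id.$$

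(2) We extend each $\phi\in\II$ to $\IR$. Let $L:C^{r-1}(I)\to C^{r-1}(\IR)$ be a continuous linear extension operator whose values are supported in $[-1,2]$; see \cite{Seeley}. Let $b_-,b_+\ge0$ be smooth functions that are positive exactly on $(-1,0)$ and $(1,2)$, respectively. Put
$$w=\exp\big(L(\log\phi')+\mu_-b_-+\mu_+b_+\big).$$
As a function of $\mu_-\in\IR$, the integral $\int_{-1}^0w$ has positive derivative and range $(0,\infty)$. The same holds for $\int_1^2w$ as a function of $\mu_+$. So there are unique numbers $\mu_\pm$ for which both integrals equal $1$. By the implicit function theorem in Banach spaces, they depend smoothly on $L(\log\phi')\in C^0([-1,2])$.

Then $\widetilde\phi(t)=\int_0^tw$ is a diffeomorphism of $\IR$ that extends $\phi$ and is supported in $[-1,2]$. It depends admissibly on $\phi$, and $\widetilde{\id}=\id$. Take a compactly supported smooth function $\chi:\IR^{n-1}\to I$ with $\chi(0)=1$, and put
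$$\sigma(\phi)(t,y)=\big((1-\chi(y))\,t+\chi(y)\widetilde\phi(t),\ y\big),\qquad (t,y)\in\IR\times\IR^{n-1}.$$
These are diffeomorphisms of $\IR^n$ supported in a fixed compact set.

(3) Choose an infinite discrete family of closed $n$-balls in $M\setminus\partial M$. Identify the interior of the $i$-th ball with $\IR^n$, and let $\gamma_i:I\to M$ be the arc $t\mapsto(t,0)$ in it. We arrange that $\iota\gamma_i$ has constant speed. Define
$$\Sigma:\square^\w\II\to\DD^r(M),\qquad \ell:\DD^r(M)\to\square^\w\II$$
as follows. The diffeomorphism $\Sigma(\phi)$ equals $\sigma(\phi_i)$ in the $i$-th ball and the identity outside the balls. The $i$-th coordinate of $\ell(f)$ is the arc length function of the curve $\iota f\gamma_i$, divided by its total length.

The map $\ell$ is admissible by (W2) and (B1). The map $\phi\mapsto\iota\circ\Sigma(\phi)-\iota\in\U$ is a product of admissible maps followed by a linear map. So it is admissible, and so is its composition $\Sigma$ with $\Pi$. Since $\Sigma(\phi)\gamma_i=\gamma_i\phi_i$, we have, coordinatewise,
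$$\ell\big(f\circ\Sigma(\phi)^{\pm1}\big)=\ell(f)\circ\phi^{\pm1}.$$

(4) Apply $\Theta$ coordinatewise and define
$$\Xi(f,z)=f\circ\Sigma(\ell f)^{-1}\circ\Sigma\big(\Theta(\ell f,z)\big).$$
Then $\ell\,\Xi(f,z)=\Theta(\ell f,z)$. It follows that $\Xi:\DD^r(M)\times\square^\w E\to\DD^r(M)$ is a bijection with inverse
$$g\longmapsto\big(g\circ\Sigma(\ell g)^{-1}\circ\Sigma(\phi),\ z\big),\qquad\text{where }(\phi,z)=\Theta^{-1}(\ell g).$$
Both maps are admissible. They preserve compact supports, because $\sigma(\id)=\id$, $\Theta(\id,0)=\id$, and almost all coordinates of $\ell f$ equal $\id$ when $f$ has compact support.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop_G}]
(1) Lemma~\ref{lem_lin} and the interleaving of coordinates give an isomorphism $\Gamma\times\square^\w E\times\square^\w E\cong\square^\w E$ that respects supports. Now apply Lemma~\ref{lem_stab}.

(2) Let $\lambda:\square^\w E\to\A$ be the first component of $\Lambda_\A^{-1}$, and let
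$$U'=\Lambda_\A(\U\times\square^\w E)=\lambda^{-1}(\U).$$
We show that this open set is uniform. Take $\mathcal W$ as in Lemma~\ref{lem_tub}(2), and a box $B$ with convex symmetric factors such that $\lambda(2B)\subset\mathcal W$.

Let $u\in U'\cap B^*$, say $u\in z+B$ with $z\in\cbox^\w E$. The map $c=\lambda(z)$ has compact support $K$. Choose $j$ as in Lemma~\ref{lem_lin} for $K$, and so large that $z_{\ge j}=0$. Then $u_{\ge j}\in B_{\ge j}$, and
$$W=\{x\in E^j:(x,u_{\ge j})\in U'\cap(z+B)\}$$
is an open neighborhood of $u_{<j}$. For $x\in W$ and $v\in B_{\ge j}$ write $\lambda(x,v)=a+b$, where
$$a=\lambda(x,u_{\ge j})\in\U\cap(c+\mathcal W),\qquad b=\lambda(0,v-u_{\ge j})\in\mathcal W.$$
The map $b$ vanishes on $K$, so $a+b\in\U$ by Lemma~\ref{lem_tub}(2). Hence $W\times B_{\ge j}\subset U'$, and $B$ is a gauge for $U'$.

Now define
$$\Phi(f,\xi,y,z)=\big(\Lambda_\A(J(f,\xi),y),\ z\big)\in U'\times\square^\w E,$$
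placing the two components on the even and the odd coordinates. The image is stable. If $r<\infty$, we further apply in each coordinate a homeomorphism $E\to s$ fixing $0$. The remaining assertions follow from Lemmas~\ref{lem_tub}(1) and~\ref{lem_lin}.

(3) By (1) and (2), $\DD^r_c(M)$ is homeomorphic to an open subset of $P_c$, so (B4) gives the first assertion. For the second, we indicate the dependence on $r$ by a superscript. By Lemma~\ref{lem_tub}, $\DD^r_c(M)$ is homotopy equivalent to the open subset $\U^r_c=\U^r\cap\A^r_c$ of the locally convex space $\A^r_c$. Also $\U^\infty_c=\U^r_c\cap\A^\infty_c$.

The subspace $\A^\infty_c$ is dense in $\A^r_c$: use the maps $\alpha,\beta$ from the proof of Lemma~\ref{lem_lin} and the density of $C^\infty(I^n)$ in $C^r(I^n)$. Cover $\U^r_c$ by convex open sets. A finite intersection of these sets and its trace on $\A^\infty_c$ are either both empty or both contractible. By \cite[Corollary 4K.2]{Hat}, the inclusion $\U^\infty_c\to\U^r_c$ is therefore a weak homotopy equivalence. It is a homotopy equivalence by Whitehead's theorem.
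\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
(1) By Proposition~\ref{prop_G}(3), $\DD^\infty_c(M)$ is homotopy equivalent to a countable simplicial complex, and hence to a countable locally finite one. The product of such a complex with $l_2$ is an $l_2$-manifold \cite{West}, and it embeds as an open subset of $l_2\approx s$ \cite{Hen}. So a set $N$ exists.

Let $N$ be any such set. Then $V=N\times P\subset s\times P=P$ is stable and $V_c\simeq N$. Take $\Phi:G\to U$ from Proposition~\ref{prop_G}. We have $U_c\approx\DD^r_c(M)\simeq N$. Theorem~\ref{thm_box} gives a box $B$ and an isomorphism $\Psi:U\cap B^*\to V\cap B^*$ that preserves the cosets of $P_c$.

(2) We find an open subgroup $C\subset B^*$ of $P$ whose preimage under $\Phi$ is also a subgroup. Choose a symmetric box $B^0\subset B\cap U$ with $B^0_i\ne s$ for all $i$. Then choose inductively symmetric boxes $B^m$ such that
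$$B^{m+1}+B^{m+1}\subset B^m,\qquad W_{m+1}W_{m+1}^{-1}\subset W_m,\qquad\text{where }W_m=\Phi^{-1}(B^m).$$
Put
$$C=\bigcap_{m\in\w}(B^m)^*,\qquad H=\Phi^{-1}(C).$$
The set $C$ is a subgroup of $P$ containing $P_c$. It is open, since it contains the box $\prod_iB^i_i$. By Proposition~\ref{prop_G}(2) we have $H=\bigcap_mW_mG_c$. As $G_c$ is normal, $H$ is an open subgroup of $G$ containing $G_c$. Moreover, $\Psi\Phi$ is an isomorphism of $H$ onto $V\cap C$ that maps $G_c$ onto $V_c$.

(3) Both indices $[P:C]$ and $[G:H]$ equal the cardinality $\cc$ of the continuum. They are at most $\cc$ because $|P|=|G|=\cc$. For the lower bound, choose $v_i\in s\setminus B^0_i$ for each odd $i$. For a set $S$ of odd integers, let $v_S\in P$ have coordinates $v_i$ for $i\in S$ and $0$ elsewhere, and put $g_S=\Phi^{-1}(v_S)$. For $i\in S'\setminus S$, the $i$-th coordinates of $v_{S'}-v_S$ and of $\Phi(g_S^{-1}g_{S'})$ both equal $v_i$. So neither element lies in $C$ when $S'\setminus S$ is infinite. An almost disjoint family of $\cc$ infinite sets $S$ thus gives $\cc$ distinct cosets in each group.

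(4) Choose representatives $(g_\alpha)_{\alpha<\cc}$ of the left cosets of $H$ and $(z_\alpha)_{\alpha<\cc}$ of the cosets of $C$, with $g_0=e$ and $z_0=0$. Since $C\supset P_c$, we may assume that the initial coordinate of each $z_\alpha$ is $0$, so that $z_\alpha+V=V$. The formula
$$g_\alpha g\longmapsto z_\alpha+\Psi\Phi(g)\qquad(g\in H,\ \alpha<\cc)$$
maps each open coset $g_\alpha H$ isomorphically onto $V\cap(z_\alpha+C)$. It therefore defines an isomorphism $(G,G_c)\to(V,V_c)$. Proposition~\ref{prop_G}(1) completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollaries~\ref{cor_open}, \ref{cor_class} and \ref{cor_ex}]
Corollary~\ref{cor_open} and Corollary~\ref{cor_class}(1) follow directly from Theorem~\ref{thm_main}, using $s\approx l_2$ and $P_c\cong C_c^\infty(\IR)$.

For the rest, note that the components of $P$ are the cosets of $P_c$. Indeed, $P_c$ is connected. If $z\notin P_c$, choose continuous seminorms $p_i$ with $p_i(z_i)\ge1$ for infinitely many $i$. Then $\{y:p_i(y_i)\to0\}$ is an open subgroup that does not contain $z$.

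By Theorem~\ref{thm_main}, it follows that $\DD^\infty_0(M)$ is open in $\DD^\infty_c(M)$ and has countable index in it. Moreover, every component of $\DD^r(M)$ is homotopy equivalent to $\DD^\infty_0(M)$. This gives the implications from (b) and (c) to (a) in Corollary~\ref{cor_class}(2).

Conversely, let $N_0\subset s$ be any open set homotopy equivalent to $\DD^\infty_0(M)$, for instance a component of $N$. Put $\Delta=\DD^\infty_c(M)/\DD^\infty_0(M)$, a countable discrete set. Since $s\cong s\times\IR$, the manifold $N_0\times\Delta$ is diffeomorphic to an open subset of $s$, which can serve as $N$. The proof of Theorem~\ref{thm_main} shows that $P$ is a disjoint union of $\cc$ open copies of $C$, so $\Delta\times P\cong P$. Hence
$$\DD^r(M)\cong N_0\times\Delta\times P\cong N_0\times P,\qquad \DD^\infty_0(M)\cong N_0\times P_c.$$
This completes the proof of Corollary~\ref{cor_class}.

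If $\DD^\infty_0(M)$ is contractible we can take $N_0=s$, which gives the other two conditions of Corollary~\ref{cor_ex}. Each of them in turn implies contractibility, by the description of the components above. For the manifolds listed in Corollary~\ref{cor_ex}, the group $\DD^\infty_0(M)$ is contractible by \cite[Corollary 2]{BY}.
\end{proof}

\end{document}
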